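\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\kb}{\overline{k}}
\newcommand{\Kb}{\overline{K}}

\title{Cylinders in Severi--Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Throughout the paper, the ground field $k$ has characteristic zero.}

\begin{document}

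\begin{abstract}
We determine which Severi--Brauer varieties, and more generally which inner forms of Grassmannians and of varieties of flags, contain a cylinder.
This solves for these varieties, in every dimension, the cylindricity problem of Dubouloz and Kishimoto.
\end{abstract}

\sloppy

\maketitle

\section{Introduction}
\label{section:intro}

Let $X$ be a projective variety over a field $k$, which need not be algebraically closed.

\begin{definition}
A \emph{cylinder} in $X$ is an open subset that is isomorphic over $k$ to $Z\times\mathbb{A}^1$, where $Z$ is an affine variety.
\end{definition}

Cylinders are responsible for additive group actions on affine cones (see \cite{KPZ11,KPZ13,CPPZ}).
Non-closed fields enter even in the study of complex varieties: a Mori fibre space has a cylinder compatible with the fibration exactly when its generic fibre has a cylinder.
For this reason, Dubouloz and Kishimoto raised the problem of deciding which Fano varieties of Picard rank one over a non-closed field contain a cylinder.
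They proved

\begin{theorem}[{\cite{DK18,DK19}}]
\label{theorem:DK}
The following assertions hold over $k$.
\begin{enumerate}
\item A smooth del Pezzo surface $S$ of Picard rank one contains a cylinder if and only if $K_S^2\geqslant 5$ and $S(k)\ne\varnothing$.
\item Every form of the smooth quintic del Pezzo threefold contains a cylinder.
\end{enumerate}
\end{theorem}

In arbitrary dimension, the first varieties to consider are the forms of projective spaces and Grassmannians.
Let $A$ be a central simple $k$-algebra of degree $n\geqslant 2$.
For $0<r<n$, let $\SB(r,A)$ be the variety of right ideals in $A$ of dimension $rn$.
This is a form of $\Gr(r,n)$, and $\SB(A)=\SB(1,A)$ is the Severi--Brauer variety of $A$.
In this way one gets all forms of $\mathbb{P}^{n-1}$, and all forms of $\Gr(r,n)$ with $n\ne 2r$.
Since $\SB(r,A)\cong\SB(n-r,A^{\mathrm{op}})$, it is enough to consider $r\leqslant\frac{n}{2}$.
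For these varieties, the problem reads as follows.

\begin{question}
\label{question:main}
For which $A$ and $r$ does $\SB(r,A)$ contain a cylinder?
\end{question}

If $A$ is not a division algebra, then $\Ga$ acts on $\SB(r,A)$, and a cylinder exists.
If $A$ is a division algebra, then $\SB(r,A)$ has neither rational points nor non-trivial $\Ga$-actions.
Here one obstruction is known.
Recall that $X$ is \emph{incompressible} if every rational map $X\dashrightarrow X$ is dominant.
Such a variety has no cylinders.

\begin{theorem}[{\cite{Karpenko}}]
\label{theorem:Karpenko}
Let $A$ be a division algebra of degree $p^e$, where $p$ is prime, and let $0\leqslant f<e$.
Then $\SB(p^f,A)$ is incompressible.
\end{theorem}

We answer Question~\ref{question:main} by constructing cylinders in all the remaining cases.

\begin{theorem}
\label{theorem:main}
Let $A$ be a central simple $k$-algebra of degree $n$, let $1\leqslant r\leqslant\frac{n}{2}$, and let $X=\SB(r,A)$.
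Then the following conditions are equivalent:
\begin{enumerate}
\item $X$ does not contain a cylinder;
\item $X$ is not birational to $Y\times\mathbb{P}^1$ for any variety $Y$;
\item $X$ is incompressible;
\item $A$ is a division algebra, $n$ is a prime power, and $r$ divides $n$.
\end{enumerate}
\end{theorem}

In particular, a Severi--Brauer variety contains a cylinder unless it comes from a division algebra of prime power degree.

\begin{remark}
The closest earlier results are birational.
Florence \cite{Florence} showed that $\SB(r,A)$ is birational to the product of $\SB(\gcd(r,n),A)$ and a projective space,
and that $\SB(A_1\otimes A_2)$ is birational to the product of $\SB(A_1)\times\SB(A_2)$ and a projective space if the degrees of $A_1$ and $A_2$ are coprime.
Our use of division with remainder and of Kronecker modules is in the spirit of \cite{Florence,Schofield}.
However, a ruling does not give a cylinder: there are even rational singular del Pezzo surfaces without cylinders (see \cite{CPPZ}).
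The new implication in Theorem~\ref{theorem:main} is (1)$\Rightarrow$(4).
\end{remark}

Varieties of longer flags are easier, and over local fields we get an answer for simple groups of all types.

\begin{corollary}
\label{corollary:flags}
Let $X$ be a projective variety of positive dimension that is homogeneous under an absolutely simple $k$-group $G$.
Suppose that $G$ is of inner type $\mathrm{A}$, or that $k$ is a finite extension of $\mathbb{Q}_\ell$.
Then $X$ contains a cylinder if and only if it is not one of the varieties in Theorem~\ref{theorem:Karpenko}.
\end{corollary}

For affine cones, Theorem~\ref{theorem:main} gives a dichotomy between rigidity and flexibility.

\begin{corollary}
\label{corollary:cones}
In the notation of Theorem~\ref{theorem:main}, let $L$ be an ample line bundle on $X$, and let
$$
\widehat{X}=\mathrm{Spec}\Bigg(\bigoplus_{m\geqslant 0}H^0\big(X,L^{\otimes m}\big)\Bigg).
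$$
If condition (4) holds, then every $\Ga$-action on $\widehat{X}$ defined over $k$ is trivial.
Otherwise, the vector fields of such actions span the tangent space of $\widehat{X}$ at every geometric point other than the vertex.
\end{corollary}

Let $A_1$ and $A_2$ be division algebras whose degrees are powers of two different primes.
Then $\SB(A_1\otimes A_2)$ contains a cylinder.
On the other hand, a conjecture of Colliot-Th\'el\`ene, Karpenko and Merkurjev predicts that the stably birational variety $\SB(A_1)\times\SB(A_2)$ is incompressible.
They proved this for degrees $2$ and $3$ in \cite{CKM}, and to our knowledge the general case is open.
Using singularities of pairs, we can exclude cylinders without this conjecture when the exponents are equal to the degrees.

\begin{theorem}
\label{theorem:product}
Let $A_1$ and $A_2$ be central simple $k$-algebras of degrees $n_1\geqslant 2$ and $n_2\geqslant 2$.
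Consider the condition
\begin{equation}
\label{equation:condition}\tag{$\ast$}
\text{$n_1$ and $n_2$ are prime powers, and $\big|\big\langle[A_1],[A_2]\big\rangle\big|=n_1n_2$ in $\mathrm{Br}(k)$.}
\end{equation}
If \eqref{equation:condition} holds, then $\SB(A_1)\times\SB(A_2)$ does not contain a cylinder.
The converse is true provided that the index of every central simple $k$-algebra equals its exponent.
\end{theorem}

The last assumption holds for number fields, for local fields, and for function fields of complex surfaces \cite{deJong}.
We do not treat general products, outer forms of type $\mathrm{A}$, or groups of other types over general fields.

The next example restates a part of Theorem~\ref{theorem:main} for complex varieties.

\begin{example}
Let $\mathcal{X}\to\mathcal{B}$ be a projective morphism of complex varieties whose geometric generic fibre is $\mathbb{P}^{n-1}$, where $n\geqslant 2$.
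If $n$ is not a prime power, then $\mathcal{X}$ contains a cylinder whose lines lie in the fibres, whatever the Brauer class of the fibration is.
The same holds for the fibre $\Gr(2,n)$ with $n\geqslant 5$ odd.
If $n$ is a prime power, then the symbol algebra $(x,y)_n$ over $\mathbb{C}(x,y)$ gives a fibration over $\mathbb{P}^2$ with general fibre $\mathbb{P}^{n-1}$ and without such cylinders.
\end{example}

If $G\subset\mathrm{GL}_2(\mathbb{C})$ is a finite group acting freely outside the origin, then $\mathbb{C}^2/G$ admits a non-trivial $\Ga$-action only for cyclic $G$ (see \cite{FZ}).
The mechanism behind Theorem~\ref{theorem:main} shows that in higher dimensions such a group can even be irreducible.

\begin{example}
Let $G_1\subset\mathrm{GL}_2(\mathbb{C})$ be the quaternion group of order $8$.
Let $G_2\cong\mathbb{Z}/7\rtimes\mathbb{Z}/9$ be an irreducible subgroup in $\mathrm{GL}_3(\mathbb{C})$ that acts freely outside the origin.
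Their orders are coprime.
So the group $G=G_1\times G_2$ acts on $\mathbb{C}^6=\mathrm{Hom}(\mathbb{C}^2,\mathbb{C}^3)$ irreducibly, and freely outside the origin.
Let $\mathcal{S}$ be the tautological bundle on $\Gr(2,3)$.
The $G_2$-invariant rational sections of $\End(\mathcal{S})$ and of $\End(\mathbb{C}^3)\otimes\mathcal{O}$ form Brauer equivalent algebras of degrees $2$ and $3$ over $\mathbb{C}(\Gr(2,3))^{G_2}$.
Hence both algebras are split, and the first one contains an element $N\ne 0$ with $N^2=0$.
The flow $M\mapsto M+\tau N(\mathrm{im}\,M)M$ commutes with $G$ and preserves the $2\times 2$ minors of $M$.
Its vector field becomes regular after multiplication by a suitable $G$-invariant polynomial in these minors.
This gives a non-trivial $\Ga$-action on $\mathbb{C}^6/G$.
\end{example}

The paper is organized as follows.
Section~\ref{section:preliminaries} collects the known facts that we need.
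Section~\ref{section:constructions} contains four constructions of cylinders, and Section~\ref{section:obstructions} contains two lemmas needed for Theorem~\ref{theorem:product}.
In Section~\ref{section:proofs}, we deduce the results stated above.

\section{Preliminaries}
\label{section:preliminaries}

By a theorem of Rosenlicht \cite{Rosenlicht}, a variety with a generically free action of a linear algebraic group has a dense invariant open subset that is a torsor over some variety.
All our cylinders come from the following consequence of this theorem.

\begin{lemma}
\label{lemma:fibre}
Let $U$ be a dense open subset of a variety $X$, let $\pi\colon U\to Y$ be a morphism,
let $K$ be the function field of the closure of $\pi(U)$, and let $F$ be the fibre of $\pi$ over $\mathrm{Spec}(K)$.
Suppose that $F$ is geometrically integral and has a non-trivial $\Ga$-action over $K$.
Then $X$ contains a cylinder.
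\end{lemma}

\begin{proof}
In characteristic zero, the action is free outside its fixed locus.
So a dense open subset of $F$ is a $\Ga$-torsor over an affine $K$-variety.
This torsor is trivial, so that it is a cylinder in $F$.
It spreads out to a cylinder in $U$.
\end{proof}

For the facts on central simple algebras used below, see \cite[\S1]{KMRT} and \cite{GS}.
Let $A$ be a central simple algebra of degree $n$ over a field $K\supset k$, and write $A\otimes\Kb=\End(V)$.
Each $\sigma\in\mathrm{Gal}(\Kb/K)$ acts on $\End(V)$ as the conjugation by a $\sigma$-semilinear bijection $\varphi_\sigma$ of $V$, which is unique up to a scalar.
We identify a subspace $\Lambda\subset V$ with the right ideal $\mathrm{Hom}(V,\Lambda)$.
Then $\SB(r,A)_{\Kb}=\Gr(r,V)$, and $\sigma$ sends $\Lambda$ to $\varphi_\sigma(\Lambda)$.
Thus, every construction with subspaces that commutes with the maps $\varphi_\sigma$ is defined over $K$.
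We call a subspace \emph{rational} if it is preserved by all $\varphi_\sigma$.
We keep the letter $V$ after extending the ground field.

Let $W^\prime\subsetneq W$ be rational subspaces.
The Galois invariants of $\End(W/W^\prime)$ form a central simple $K$-algebra of degree $\dim(W/W^\prime)$, which is Brauer equivalent to $A$.
We say that its elements are defined over $K$.
Wedderburn's theorem gives

\begin{lemma}
\label{lemma:Wedderburn}
The index $\ind(A)$ divides $\dim(W/W^\prime)$.
If these numbers are different, then $W/W^\prime$ has an endomorphism $N\ne 0$ defined over $K$ such that $N^2=0$.
\end{lemma}

If $N$ is a non-zero nilpotent endomorphism of a vector space, then $\exp(\tau N)$ is not scalar for $\tau\ne 0$.
So it acts non-trivially on each Grassmannian of proper non-zero subspaces.
We will use this without further comment.

We also need Kac's description of general Kronecker modules.

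\begin{theorem}[{\cite[Theorem~4]{Kac}}]
\label{theorem:Kac}
Let $b\geqslant 3$, and let $r$ and $d$ be positive integers such that $r^2+d^2-brd<0$.
Let $M_1,\ldots,M_b$ be general $d\times r$ matrices over $\kb$.
If square matrices $g$ and $h$ satisfy $gM_i=M_ih$ for all $i$, then $g$ and $h$ are scalar.
\end{theorem}

Finally, let $X$ be a smooth projective variety that contains a cylinder $U=Z\times\mathbb{A}^1$.
The generic line of the cylinder extends to a morphism $\gamma\colon\mathbb{P}^1_{k(Z)}\to X$.
For a divisor $M$ on $X$, put $M\cdot\gamma=\deg\gamma^*\mathcal{O}_X(M)$.
Consider $E=Z\times\{\infty\}$ as a prime divisor over $X$, and denote its log discrepancy by $\ld_X(E)$.
The following computation is the one used for surfaces in \cite{KPZ11} and \cite[\S2]{Cheltsov}.

\begin{lemma}
\label{lemma:infinity}
The set $X\setminus U$ is the support of a reduced divisor $M$, and
$$
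\ord_E(M)=M\cdot\gamma>0,\qquad \ld_X(E)=-K_X\cdot\gamma-1.
$$
\end{lemma}

\begin{proof}
Since $U$ is affine, its complement has pure codimension one and contains $\gamma(\infty)$.
The divisor $\gamma^*M$ is supported at $\infty$, and the local ring of $\mathbb{P}^1_{k(Z)}$ at $\infty$ is the valuation ring of $E$.
This gives the first formula.
After shrinking $Z$, we get a birational morphism $f\colon Z\times\mathbb{P}^1\to X$ that is an open embedding outside $E$.
Then $K_{Z\times\mathbb{P}^1}=f^*K_X+(\ld_X(E)-1)E$.
Taking degrees on the generic fibre over $Z$, we obtain the second formula.
\end{proof}

\section{Four constructions}
\label{section:constructions}

Let $A$ be a central simple $k$-algebra of degree $n$, let $1\leqslant r\leqslant\frac{n}{2}$, and let $X=\SB(r,A)$.
Our first construction comes from the differentiation of polynomials in one variable.

\begin{lemma}
\label{lemma:1}
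If $r$ does not divide $n$, then $X$ contains a cylinder.
\end{lemma}

\begin{proof}
Write $n=qr+s$, where $0<s<r$. Then $q\geqslant 2$.
Since $k$ is infinite, there is an element $a\in A$ that has $n$ distinct eigenvalues on $V$.
For $\Lambda\in\Gr(r,V)$, put
$$
\pi(\Lambda)=\Lambda+a\Lambda+\cdots+a^{q-1}\Lambda.
$$
Let $U$ be the set of all $\Lambda$ such that $\pi(\Lambda)$ has dimension $qr$ and contains no eigenvector of $a$.
This is an open subset defined over $k$.

To see that $U\ne\varnothing$, identify $V$ with $\kb[t]/(\chi)$, where $\chi$ is the characteristic polynomial of $a$, and $a$ acts as $t$.
Let $\Lambda$ be the span of $1,t^q,\ldots,t^{(r-1)q}$.
Then $\pi(\Lambda)$ consists of the polynomials of degree less than $qr$.
The eigenvectors of $a$ are multiples of the polynomials $\chi/(t-\lambda)$, whose degree is $n-1\geqslant qr$.
So $\Lambda\in U$.

We obtain a morphism $\pi\colon U\to\SB(qr,A)$.
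Let $K$ and $F$ be as in Lemma~\ref{lemma:fibre}, and extend scalars to $\Kb$.
The generic point of the image of $\pi$ gives a rational subspace $W\subset V$ of codimension $s$.
For $j\geqslant 0$, consider the rational subspace
$$
W_j=\big\{w\in V\ \big|\ w,aw,\ldots,a^jw\in W\big\}.
$$
Then $F_{\Kb}$ is the non-empty open subset in $\Gr(r,W_{q-1})$ given by $\pi(\Lambda)=W$.
The codimension of $W_j$ in $V$ is at most $(j+1)s$. Therefore
\begin{equation}
\label{equation:dimensions}
\dim W_{q-1}\geqslant r+(q-1)(r-s)>r,\qquad \dim W_q\geqslant q(r-s)>0.
\end{equation}

We claim that $W$ has an endomorphism $\partial$ defined over $K$ such that
\begin{equation}
\label{equation:derivative}
\partial(W_j)\subset W_{j+1}\ \text{for all $j\geqslant 0$},\qquad \partial(aw)=a\partial(w)+w\ \text{for all $w\in W_1$}.
\end{equation}
Indeed, consider the pencil of maps $W_1\to W$ spanned by $a$ and the inclusion.
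Every non-trivial linear combination of these two maps is injective, because $W$ contains no eigenvector of $a$.
By Kronecker's classification of pencils \cite[Chapter~XII]{Gantmacher}, there are integers $d_i\geqslant 0$ and an isomorphism
$$
W\cong\bigoplus_i\Kb[t]_{\leqslant d_i}
$$
under which $W_1$ becomes $\bigoplus_i\Kb[t]_{\leqslant d_i-1}$, and $a\colon W_1\to W$ becomes the multiplication by $t$.
Here the subscripts are bounds for the degree.
Then $W_j$ becomes $\bigoplus_i\Kb[t]_{\leqslant d_i-j}$, so that $\frac{d}{dt}$ satisfies \eqref{equation:derivative}.
Hence the solutions of \eqref{equation:derivative} form a non-empty affine subspace in $\End(W)$.
It is Galois invariant, since the maps $\varphi_\sigma$ commute with $a$.
The average of the Galois conjugates of any solution is a solution defined over $K$.
This proves the claim.

Since $W_j=0$ for large $j$, the operator $\partial$ is nilpotent.
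It follows from \eqref{equation:derivative} by induction that $\partial^i(aw)=a\partial^i(w)+i\partial^{i-1}(w)$ for $w\in W_1$.
Thus $e^{\tau\partial}(aw)=(a+\tau)e^{\tau\partial}(w)$ for $w\in W_1$.
If $w\in W_{q-1}$, then $w,aw,\ldots,a^{q-2}w$ lie in $W_1$.
So, for every $\Lambda\in F(\Kb)$, we have
$$
\sum_{i=0}^{q-1}a^ie^{\tau\partial}(\Lambda)=\sum_{i=0}^{q-1}(a+\tau)^ie^{\tau\partial}(\Lambda)=e^{\tau\partial}\Bigg(\sum_{i=0}^{q-1}a^i\Lambda\Bigg)=W.
$$
This shows that the $\Ga$-action $\Lambda\mapsto e^{\tau\partial}(\Lambda)$ on $\Gr(r,W_{q-1})$ preserves $F$.

By \eqref{equation:dimensions}, there is a non-zero vector $w\in W_q$.
Both $w$ and $aw$ lie in $W_{q-1}$, and $\partial(aw)-a\partial(w)=w$.
Hence $\partial$ does not vanish on $W_{q-1}$.
Since $\dim W_{q-1}>r$, the action on $F$ is non-trivial, and we can apply Lemma~\ref{lemma:fibre}.
\end{proof}

Until the end of this section, we assume that $n=n_1n_2$, where $n_1\geqslant 2$ and $n_2\geqslant 2$ are coprime.
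By the primary decomposition, we have $A=A_1\otimes A_2$, where $A_i$ has degree $n_i$.
Write $A_i\otimes\kb=\End(V_i)$, so that $V=V_1\otimes V_2$.
Each $\Lambda\in\Gr(r,V)$ comes with the contraction map
$$
\mu_\Lambda\colon\Lambda\otimes V_2^*\longrightarrow V_1.
$$
Its image is the smallest subspace $W\subset V_1$ such that $\Lambda\subset W\otimes V_2$.

\begin{lemma}
\label{lemma:2}
If $rn_2<n_1$, then $X$ contains a cylinder.
\end{lemma}

\begin{proof}
Let $U\subset X$ be the open subset where $\mu_\Lambda$ is injective.
It is not empty, because every injection $\kb^{\,r}\otimes V_2^*\to V_1$ gives a point in it.
Taking the image of $\mu_\Lambda$, we get a morphism $\pi\colon U\to\SB(rn_2,A_1)$.
Let $K$ and $F$ be as in Lemma~\ref{lemma:fibre}, and let $W\subset V_1$ be the rational subspace over $\Kb$ given by the generic point of the image of $\pi$.
Then $F_{\Kb}$ is the open subset in $\Gr(r,W\otimes V_2)$ where $\mu_\Lambda$ is injective.
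In particular, it is invariant under $\mathrm{GL}(W)$.

The index of $A_1\otimes K$ divides $n_1$, and $\dim W=rn_2$ does not divide $n_1$.
By Lemma~\ref{lemma:Wedderburn}, the space $W$ has an endomorphism $N\ne 0$ defined over $K$ with $N^2=0$.
The operators $(1+\tau N)\otimes 1$ give a non-trivial $\Ga$-action on $F$, and Lemma~\ref{lemma:fibre} applies.
\end{proof}

The group $G=\mathrm{PGL}_1(A_1)$ acts on $X$ through the first tensor factor, and it acts on $A_1$ by conjugation.
If $A_1$ is a division algebra, then $G$ does not contain $\Ga$.
Nevertheless, we can move along its orbits as follows.
Let $T$ be a $G$-invariant locally closed subvariety of $X_K$ for some field $K\supset k$.
Let $N\colon T\to A_1\otimes K$ be a $G$-equivariant morphism such that $N(\Lambda)^2=0$ for all $\Lambda$.
Put
\begin{equation}
\label{equation:flow}
\tau\cdot\Lambda=\big(1+\tau N(\Lambda)\big)\Lambda.
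\end{equation}
By equivariance, we have $N(\tau\cdot\Lambda)=N(\Lambda)$.
Therefore \eqref{equation:flow} is a $\Ga$-action on $T$ defined over $K$.

\begin{lemma}
\label{lemma:3}
Suppose that $n_1$ does not divide $r$, that $n_2\geqslant 3$, and that $n_1^2<r(n-r)$.
Then $X$ contains a cylinder.
\end{lemma}

\begin{proof}
After a choice of bases, the inclusion $\Lambda\subset V_1\otimes V_2$ is given by $n_2$ matrices $M_i$ of size $n_1\times r$.
If $g\in\mathrm{GL}(V_1)$ preserves $\Lambda$ and acts on it by a matrix $h$, then $gM_i=M_ih$ for all $i$.
We have
$$
r^2+n_1^2-n_2rn_1=n_1^2-r(n-r)<0.
$$
So the action of $G$ on $X$ is generically free by Theorem~\ref{theorem:Kac}.
Choose a dense invariant open subset $U\subset X$ that is a $G$-torsor over a variety $Y$.
Let $K=k(Y)$, and let $F\subset X_K$ be the generic fibre of $U\to Y$.

Let $B$ be the $K$-algebra of $G$-equivariant morphisms $F\to A_1\otimes K$.
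Over $\Kb$, an equivariant morphism is determined by its value at one point, and this value is arbitrary.
Hence $B$ is a central simple algebra of degree $n_1$.
The equivariant morphisms $F\to A\otimes K$ form the algebra $B\otimes_k A_2$.
Those whose value at each point $\Lambda$ lies in $\mathrm{Hom}(V,\Lambda)$ form a right ideal in it.
Evaluating at one geometric point, we see that the dimension of this ideal is $rn$.
Thus $\ind(B\otimes_k A_2)$ divides $r$.

The degrees of $B$ and $A_2$ are coprime, so that $\ind(B)$ divides $\ind(B\otimes_k A_2)$.
Since $n_1$ does not divide $r$, we conclude that $B$ is not a division algebra.
Choose $N\in B$ such that $N\ne 0$ and $N^2=0$.
The action \eqref{equation:flow} on $F$ is non-trivial, because $G$ acts freely on $F$.
It remains to use Lemma~\ref{lemma:fibre}.
\end{proof}

One more series of cases will be needed.

\begin{lemma}
\label{lemma:4}
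Suppose that $r=en_2$ and $n_1=e(n_2^2-1)$ for a positive integer $e$.
Then $X$ contains a cylinder.
\end{lemma}

\begin{proof}
Let $R_\Lambda\subset\Lambda\otimes V_2^*$ be the kernel of $\mu_\Lambda$, and let $\nu_\Lambda\colon R_\Lambda\otimes V_2\to\Lambda$ be the contraction map.
If $\mu_\Lambda$ is surjective, then $\dim R_\Lambda=e$.
Let $U$ be the set of all $\Lambda$ such that $\mu_\Lambda$ is surjective and $\nu_\Lambda$ is bijective.
It is open, $G$-invariant and defined over $k$.

Put $Q=\End(V_2)/\kb\cdot\mathrm{id}$.
To find a point in $U$, identify $V_1$ with $R\otimes Q$, where $\dim R=e$.
The quotient map $(R\otimes V_2)\otimes V_2^*\to R\otimes Q$ corresponds to a map $R\otimes V_2\to V_1\otimes V_2$.
The latter is injective, because an operator of rank one on $V_2$ is not scalar.
For its image $\Lambda$, we have $R_\Lambda=R\otimes\mathrm{id}$, and $\nu_\Lambda$ is the identity of $R\otimes V_2$.
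So $U\ne\varnothing$.

For any $\Lambda\in U$, the isomorphism
$$
\nu_\Lambda\otimes 1\colon R_\Lambda\otimes\End(V_2)=R_\Lambda\otimes V_2\otimes V_2^*\longrightarrow\Lambda\otimes V_2^*
$$
sends $\rho\otimes\mathrm{id}$ to $\rho$ for every $\rho\in R_\Lambda$.
Hence its composition with $\mu_\Lambda$ induces an isomorphism $\theta_\Lambda\colon R_\Lambda\otimes Q\to V_1$.
Now observe that $Q$ is obtained by extension of scalars from the $k$-vector space $A_2/k$, whose dimension is at least $3$.
Fix a $k$-linear endomorphism $\eta\ne 0$ of $A_2/k$ with $\eta^2=0$, and put
$$
N(\Lambda)=\theta_\Lambda\circ(1\otimes\eta)\circ\theta_\Lambda^{-1}\in\End(V_1).
$$
The construction of $\theta_\Lambda$ commutes with linear and semilinear automorphisms of $V_1$ and $V_2$, and $\eta$ commutes with the Galois action on $Q$.
Therefore $N$ is a $G$-equivariant morphism $U\to A_1$ defined over $k$.
So \eqref{equation:flow} defines a $\Ga$-action on $U$.

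If $g\in\mathrm{GL}(V_1)$ preserves $\Lambda\in U$, then it induces an automorphism $h$ of $R_\Lambda$, and $\theta_\Lambda^{-1}g\theta_\Lambda=h\otimes 1$.
For $\tau\ne 0$, the operator $1\otimes(1+\tau\eta)$ does not have this form.
Thus the action is non-trivial, and we can apply Lemma~\ref{lemma:fibre} with $Y=\mathrm{Spec}(k)$.
\end{proof}

\section{Two obstructions}
\label{section:obstructions}

In this section, $K$ is a field containing $k$, and $A$ is a central simple $K$-algebra whose degree $n\geqslant 2$ is a power of a prime $p$.
We assume that $[A]$ has order $n$ in $\mathrm{Br}(K)$, and we put $P=\SB(A)$.

\begin{lemma}
\label{lemma:Euler}
Let $Y$ be a projective $K$-scheme that has a morphism $g\colon Y\to P$.
If $\dim Y<n-1$, then $p$ divides $\chi(\mathcal{O}_Y)$.
\end{lemma}

\begin{proof}
Put $h(m)=\chi(Y_{\Kb},g^*\mathcal{O}_{\mathbb{P}^{n-1}}(m))$.
We have $\varphi_\sigma\varphi_{\sigma^\prime}=c(\sigma,\sigma^\prime)\varphi_{\sigma\sigma^\prime}$ for a cocycle $c$ that represents $[A]$ up to sign.
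The maps $\varphi_\sigma$ induce semilinear operators on $H^i(Y_{\Kb},g^*\mathcal{O}_{\mathbb{P}^{n-1}}(m))$ with the cocycle $c^{-m}$.
So, if this space is not zero, then its endomorphism algebra descends to a central simple $K$-algebra of class $\pm m[A]$.
For $0<m<n$, this class is non-zero and $p$-primary.
Hence $p$ divides $h(1),\ldots,h(n-1)$.
Since $h$ is a polynomial of degree less than $n-1$, we have
$$
\sum_{m=0}^{n-1}(-1)^m\binom{n-1}{m}h(m)=0.
$$
Thus $p$ divides $h(0)$.
\end{proof}

The next proof combines Nadel vanishing with a divisibility of the Hilbert polynomial.
Cheltsov and Shramov use this combination for finite linear groups (see \cite{CS}).

\begin{lemma}
\label{lemma:alpha}
Let $M$ be an effective divisor on $P$ such that $M\sim_{\mathbb{Q}}-\lambda K_P$.
Then $\ord_E(M)\leqslant\lambda\,\ld_P(E)$ for every prime divisor $E$ over $P$.
\end{lemma}

\begin{proof}
We may assume that $\lambda>0$.
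If the inequality fails, then there is a rational number $0<c<\frac{1}{\lambda}$ such that the pair $(P,cM)$ is not Kawamata log terminal.
Its multiplier ideal $\mathcal{J}$ defines a non-empty subscheme $Y\subset P$ over $K$ with $\dim Y<n-1$.
In particular, we have $H^0(P,\mathcal{J})=0$.
Since $-K_P-cM$ is ample, Nadel vanishing \cite[Theorem~9.4.8]{Lazarsfeld} gives $H^i(P,\mathcal{J})=0$ for $i>0$.
Then $\chi(\mathcal{O}_Y)=\chi(\mathcal{O}_P)=1$, which contradicts Lemma~\ref{lemma:Euler}.
\end{proof}

\section{The proofs}
\label{section:proofs}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The implication (4)$\Rightarrow$(3) is Theorem~\ref{theorem:Karpenko}.
If $X$ is birational to $Y\times\mathbb{P}^1$, then the projection to $Y\times\{t\}$ for a general $t\in k$ gives a non-dominant map $X\dashrightarrow X$.
So (3) implies (2), and it is clear that (2) implies (1).

Suppose that (4) fails. We have to find a cylinder in $X$.
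If $A$ is not a division algebra, we apply Lemmas~\ref{lemma:Wedderburn} and \ref{lemma:fibre} over $k$.
If $r$ does not divide $n$, we apply Lemma~\ref{lemma:1}.
Thus, we may assume that $n$ is not a prime power, and that $n=rm$ for an integer $m\geqslant 2$.

Suppose first that $m$ has two different prime divisors.
Write $n=n_1n_2$, where $n_1$ and $n_2$ are coprime, and each of them is divisible by one of these primes.
Then neither $n_1$ nor $n_2$ divides $r$, and we may assume that $n_1<n_2$.
We have $n_2\geqslant 3$ and $r(n-r)\geqslant n-1>n_1^2$.
So Lemma~\ref{lemma:3} gives a cylinder.

Suppose now that $m$ is a power of a prime $p$.
Let $n_1$ be the largest power of $p$ that divides $n$, and let $n_2=\frac{n}{n_1}\geqslant 2$.
Then
$$
n_1=em,\qquad r=en_2
$$
for a positive integer $e$, and $n_1$ does not divide $r$.
Since $m$ and $n_2$ are coprime, we have $m\ne n_2^2$.
If $m>n_2^2$, then $rn_2<n_1$, and Lemma~\ref{lemma:2} applies.
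If $m=n_2^2-1$, then Lemma~\ref{lemma:4} applies.
We are left with the case $2\leqslant m\leqslant n_2^2-2$.
Here $n_2\geqslant 3$, since otherwise $m=n_2=2$.
Moreover, we have
$$
n_1^2-r(n-r)=e^2\Big(m^2-n_2^2(m-1)\Big).
$$
The expression in the brackets is a convex function of $m$, and it equals $4-n_2^2<0$ both for $m=2$ and for $m=n_2^2-2$.
Hence $n_1^2<r(n-r)$, and Lemma~\ref{lemma:3} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:flags}]
If $G$ is isotropic, then it contains a subgroup $\Ga$, which acts non-trivially on $X$.
Then $X$ contains a cylinder by Lemma~\ref{lemma:fibre}.
By Kneser's theorem \cite{Kneser}, an anisotropic absolutely simple group over a finite extension of $\mathbb{Q}_\ell$ is of inner type $\mathrm{A}$.
Thus, we may assume that $X$ is the variety of flags
$$
0=\Lambda_0\subsetneq\Lambda_1\subsetneq\cdots\subsetneq\Lambda_s\subsetneq\Lambda_{s+1}=V
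$$
of fixed dimensions associated with a central simple algebra $A$.
The case $s=1$ is Theorem~\ref{theorem:main}.
So let $s\geqslant 2$, and put $d_i=\dim(\Lambda_i/\Lambda_{i-1})$.

If $d_1\geqslant d_3$, consider the morphism that forgets $\Lambda_1$.
Its generic fibre is a form of $\Gr(d_1,\Lambda_2)$ over a field $K$, and the subspaces $\Lambda_2$ and $\Lambda_3$ are rational over $K$.
By Lemma~\ref{lemma:Wedderburn}, we have $\ind(A\otimes K)\leqslant d_3<\dim\Lambda_2$.
If $d_1<d_3$, we forget $\Lambda_2$ instead.
Then the generic fibre is a form of $\Gr(d_2,\Lambda_3/\Lambda_1)$, and $\ind(A\otimes K)\leqslant d_1<\dim(\Lambda_3/\Lambda_1)$.
In both cases, Lemmas~\ref{lemma:Wedderburn} and \ref{lemma:fibre} give a cylinder.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:cones}]
The first two paragraphs follow the argument of \cite{KPZ13}, which we recall because $k$ is not closed.
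Write $\widehat{X}=\mathrm{Spec}(R)$.
If $R$ has a non-zero locally nilpotent derivation, then its top homogeneous component $\partial$ is also locally nilpotent.
Choose a homogeneous element $s$ such that $f=\partial(s)\ne 0$ and $\partial(f)=0$.
Multiplying $s$ by a homogeneous element of $\ker\partial$, we may assume that $\deg f>0$.
We have $R_f=(\ker\partial)_f[s]$.
The substitution $s\mapsto 0$ is a graded endomorphism of $R_f$, so that it defines a map $X\dashrightarrow X$ with image in $\{s=0\}$.
By Theorem~\ref{theorem:main}, condition (4) fails.

Conversely, suppose that (4) fails, and let $U=Z\times\mathbb{A}^1$ be a cylinder in $X$.
Shrinking $Z$, we may assume that $L|_U$ is trivial.
Since $X$ has Picard rank one, the complement of $U$ is the zero set of a homogeneous element $f\in R$.
Then $R_f=\mathcal{O}(Z)[t,u^{\pm 1}]$, and the unit $f$ does not depend on $t$.
For large $j$, the derivation $f^j\frac{\partial}{\partial t}$ preserves $R$ and is locally nilpotent.

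Let $\mathcal{V}\ne 0$ be the $\kb$-span of the vector fields of all $\Ga$-actions on $\widehat{X}$ defined over $k$.
The group $H=\mathrm{SL}_1(A)\times\mathbb{G}_m$ acts on $\widehat{X}$, and $H(k)$ is Zariski dense in $H$.
Hence $\mathcal{V}$ is invariant under $H(\kb)$, which is transitive outside the vertex.
So the values of $\mathcal{V}$ form an invariant subbundle $\mathcal{T}$ in the tangent bundle of the punctured cone.
The fibres of the punctured cone over $X$ contain no affine lines.
Thus $\mathcal{T}$ has a non-zero image in the tangent bundle of $\Gr(r,V)$.
This image is the whole bundle, because the isotropy representation of a Grassmannian is irreducible.
If $\mathcal{T}$ were a proper subbundle, it would therefore define an algebraic connection on $L_{\kb}$.
An ample line bundle has no such connection, since its first Chern class is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:product}]
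Put $P_i=\SB(A_i)$ and $X=P_1\times P_2$, and let $H_i$ be the pull back of $-K_{P_i}$ to $X$.
Suppose that \eqref{equation:condition} holds, and that $X$ contains a cylinder $Z\times\mathbb{A}^1$.
Let $E$, $M$ and $\gamma$ be as in Lemma~\ref{lemma:infinity}.
Write $M\sim_{\mathbb{Q}}\lambda_1H_1+\lambda_2H_2$.
By symmetry, we may assume that $\lambda_1\geqslant\lambda_2\geqslant 0$.

Let $\Gamma\subset P_1$ be the image of the centre of $E$ on $X$.
We have dominant maps $X\dashrightarrow Z\cong E\dashrightarrow\Gamma$.
So $\Gamma$ is geometrically unirational, and its resolution of singularities $Y$ has $\chi(\mathcal{O}_Y)=1$.
By \eqref{equation:condition}, the class $[A_1]$ has order $n_1$.
Thus $\Gamma=P_1$ by Lemma~\ref{lemma:Euler}.

Let $K=k(P_1)$.
We have just seen that $E$ defines a divisor over the generic fibre $(P_2)_K$ of the projection $X\to P_1$.
Passing to this fibre changes neither the log discrepancy of $E$ nor $\ord_E(M)$.
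By Amitsur's theorem \cite[Theorem~5.4.1]{GS}, the kernel of $\mathrm{Br}(k)\to\mathrm{Br}(K)$ is generated by $[A_1]$.
So \eqref{equation:condition} implies that $[A_2\otimes K]$ has order $n_2$.
Lemmas~\ref{lemma:infinity} and \ref{lemma:alpha} now give
$$
0<\ord_E(M)\leqslant\lambda_2\,\ld_X(E).
$$
In particular, we have $\lambda_2>0$.
On the other hand, the divisor $H_1$ is nef, so that Lemma~\ref{lemma:infinity} gives
$$
\ord_E(M)=M\cdot\gamma\geqslant\lambda_2\big(H_1+H_2\big)\cdot\gamma=\lambda_2\big(\ld_X(E)+1\big).
$$
This contradiction proves the first assertion.

Now suppose that index and exponent coincide over $k$, and that \eqref{equation:condition} fails.
If $P_1$ or $P_2$ contains a cylinder, then so does $X$.
By Theorem~\ref{theorem:main}, we may therefore assume that each $A_i$ is a division algebra of prime power degree.
Then $[A_i]$ has order $n_i$, and the cyclic groups generated by $[A_1]$ and $[A_2]$ have a common subgroup of prime order $p$.
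So $n_1$ and $n_2$ are powers of $p$, and we may assume that $n_2\leqslant n_1$.
There is an integer $u$ such that $\frac{n_2}{p}[A_2]=u\frac{n_1}{p}[A_1]$.
Then the class
$$
[A_2]-u\frac{n_1}{n_2}[A_1]
$$
has exponent, and hence index, less than $n_2$.
Over $K=k(P_1)$, this class becomes $[A_2\otimes K]$.
Thus $A_2\otimes K$ is not a division algebra, and $X$ contains a cylinder by Lemmas~\ref{lemma:Wedderburn} and \ref{lemma:fibre}.
\end{proof}

\end{document}
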